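# Equivariant differential K-theory for arbitrary compact Lie group actions: push-forward, index theorem and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bo Liu constructed equivariant differential K-theory, with a well-defined push-forward, for compact Lie group actions with finite stabilizers. We remove the hypothesis on the stabilizers. We prove that the analytic push-forward equals a topological one, which extends the Freed–Lott index theorem to all compact Lie group actions. We also prove that equivariant differential K-theory is unique, answering a question left open by Bunke–Schick and by Liu.

## 1. Introduction

Throughout, $G$ is a compact Lie group.

### 1.1 Previous results

For actions with finite stabilizers, Bunke–Schick [BS2] and Liu [L3] constructed equivariant differential K-theory with a push-forward. Liu's main theorem is that his push-forward is well defined. He deduces it from anomaly and functoriality formulas for eta forms. Other models for finite groups are given in [SV, O].

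Liu–Ma [LM1, LM3] allow infinite stabilizers in their $g$-equivariant theories; see also [LM4]. These theories use ordinary forms on the fixed set of one element $g$. The paper [LM3] constructs push-forwards along submersions and embeddings and compares two such models. Ordinary forms on fixed sets miss part of $K_G\otimes\mathbb C$, however. For the Hopf action of $G=S^1$ on $S^3$ we have $K^0_G(S^3)=\mathbb Z^2$, and each $\mathrm{ch}_g$ detects at most the rank.

For trivial $G$, uniqueness is due to Bunke–Schick [BS1] and the index theorem to Freed–Lott [FL]. Equivariant uniqueness is left open in [BS2, §1] and [L3, §3.3]. Ortiz [O] conjectured an index theorem for finite $G$ over a point and proved special cases. Towards a general index theorem, Liu [L2] proved an embedding formula for eta forms when $G$ acts trivially on the base.

### 1.2 New results

Let $Z_g$ be the centralizer of $g$, with Lie algebra $\mathfrak z_g$. We use the complex

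$$\Omega_G(M)=\Big(\prod_{g\in G}\ \prod_{k\ge0}\big(S^k\mathfrak z_g^*\otimes\Omega(M^g)\big)^{Z_g}\Big)^G,$$

with the Cartan differential, graded by parity. Its cohomology is $\prod_{(g)}\prod_kH^k_{Z_g}(M^g;\mathbb C)$. For closed $M$, the Chern character identifies the factor at $(g)$ with the completion of $K^*_G(M)\otimes\mathbb C$ at $(g)$ [FHT, §3]. If the stabilizers are finite, the cohomology is $K_G^*(M)\otimes\mathbb C$ itself. As in [L3], one may impose $\omega_{g^{-1}}=\overline{\omega_g}$ throughout, with no change to the proofs.

A *differential extension* with forms $\mathcal A$ is a contravariant functor $\hat K^*$ to abelian groups, with a natural exact sequence

$$K_G^{*-1}(M)\xrightarrow{\mathrm{ch}}\mathcal A^{*-1}(M)/\mathrm{im}\,d\xrightarrow{a}\hat K^*(M)\xrightarrow{I}K_G^*(M)\to0\tag{1.1}$$

and a natural curvature homomorphism $R$ to closed forms, such that $Ra=d$ and $[R]=\mathrm{ch}\circ I$. It is *multiplicative* if it is ring-valued, $R$ and $I$ are ring maps, and $a(\phi)x=a(\phi\wedge R(x))$.

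A *family* is a proper $G$-submersion $\pi:W\to B$ with an equivariant spin$^c$ structure on $T\pi=\ker d\pi$ and invariant *geometric data*. These data are a vertical metric, a horizontal distribution and a unitary connection on the determinant line. Put $\pi_*\phi=\int_{W/B}\mathrm{Td}(\pi)\wedge\phi$, as defined in §2.

**Theorem A.** On all closed $G$-manifolds there is a multiplicative, graded commutative differential extension $\hat K_G^*$ with forms $\Omega_G$. For each family of fibre dimension $d$, eta forms give a well-defined push-forward
$$\hat\pi_!:\hat K^*_G(W)\to\hat K_G^{*-d}(B).$$
It refines the family index and $\pi_*$, commutes with base change, and satisfies the projection formula. For families $W\xrightarrow{\rho}Y\xrightarrow{\pi}B$,

$$\widehat{(\pi\rho)}_!x=\hat\pi_!\hat\rho_!x+a\Big(\int_{W/B}\widetilde{\mathrm{Td}}\wedge R(x)\Big),\tag{1.2}$$

where $\widetilde{\mathrm{Td}}$ is the Chern–Simons form with $d\widetilde{\mathrm{Td}}=\mathrm{Td}(\pi\rho)-\rho^*\mathrm{Td}(\pi)\wedge\mathrm{Td}(\rho)$. For finite stabilizers the theory surjects onto Liu's, compatibly with push-forwards. For finite $G$ this map is an isomorphism.

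**Theorem B (index theorem).** For every family of closed $G$-manifolds, $\hat\pi_!$ equals the topological push-forward. The latter is defined in (6.1), without Dirac operators, from an embedding in a representation, a Thom class and Bott periodicity. Odd degrees are treated by suspension.

**Theorem C (uniqueness).** Fix one of the following categories and one of the complexes listed with it:

1. all closed $G$-manifolds, with $\Omega_G(M)$, or with $\Omega(M^g)$ for a fixed $g$;
2. closed $G$-manifolds with finite stabilizers, with $\Omega_G(M)$, or Liu's complex $\bigoplus_{(g)}\Omega(M^g)^{Z_g}$, or its subcomplex of basic forms used in [BS2].

Any two degree-zero differential extensions are related by a unique natural isomorphism commuting with $R,I,a$. It is multiplicative if both extensions are. If both have an odd part with circle integration (§8), it extends uniquely to an isomorphism compatible with integration.

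To my knowledge these statements are new in this generality. The forms in $\Omega_G$ are formal power series on $\mathfrak z_g$; no convergence, and no relation between different conjugacy classes, is imposed.

### 1.3 Inputs and credit

We use standard equivariant K-theory [S, A], basic heat kernel theory [BGV, Chapter 9], a theorem of Freed–Hopkins (§2) and the local family index theorem (§4). The construction, formula (1.2) and Theorem B use neither an adiabatic limit nor an embedding formula.

The cycles and the push-forward follow [FL] and Bunke's tamings [B2]; compare also [Ho]. The rotation in §5 is familiar from relative index and gluing theorems [B1]. The diagonal argument in §6 adapts ideas of Atiyah [A] and Higson [H]. Section 8 adapts the method of [BS1], as suggested for finite groups in [BS2].

## 2. Forms

Maps, subsets and cut-off functions are equivariant or invariant. A *bundle* is a Hermitian $G$-vector bundle with an invariant unitary connection. Manifolds have no boundary, except for cylinders $[0,1]\times M$. On a cylinder put $\int_0^1\omega=\int_0^1\iota_{\partial_r}\omega\,dr$. Other fibre integrals satisfy $\int\pi^*\alpha\wedge\beta=\alpha\wedge\int\beta$.

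A *test datum* $\tau=(g,P)$ consists of $g\in G$ and a principal $Z_g$-bundle $P$ with connection over some manifold. Put $M_\tau=P\times_{Z_g}M^g$.

Freed–Hopkins [FH, §7] show that the de Rham complex of the Borel quotient with connection is the Weil model, which is isomorphic to the Cartan model. Apply this in each degree and for each $Z_g$. It says that an element of $\Omega_G(M)$ is the same as a rule

$$\tau\longmapsto\omega_\tau\in\Omega(M_\tau)$$

that is natural under conjugation and under connection-preserving maps of principal bundles.

Given a family $W\to B$ and a test datum, we obtain the *associated family*

$$P\times_{Z_g}(W|_{B^g})\longrightarrow B_\tau .\tag{2.1}$$

It inherits geometric data, bundles and equivariant fibrewise operators. Since $g$ is central in $Z_g$, it acts on (2.1). This action is trivial on the base and has fixed set $W_\tau$.

The usual forms $\mathrm{ch}_g$ and $\mathrm{Td}_g$ of (2.1), as in [L3, §2.4], define $\mathrm{ch}(E)$ and $\mathrm{Td}(\pi)$. Their Chern–Simons forms are defined in the same way. Integration along $W_\tau\to B_\tau$ defines $\int_{W/B}$. We regard Todd forms as twisted by the orientation line of the fixed fibres, so no orientation has to be chosen.

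Note that $\Omega_G^{\mathrm{odd}}(\mathrm{pt})=0$.

## 3. The even theory

In §§3–6 manifolds may be noncompact. K-theory and the forms in (1.1) then have compact support. We usually write $K=K_G^0$ and $\hat K=\hat K^0_G$.

A *cycle* on $M$ is a triple $c=(E,\sigma,\phi)$, where:

- $E=E^+\oplus E^-$ is a graded bundle;
- $\sigma:E^+\to E^-$ is a parallel unitary isomorphism defined outside a compact set;
- $\phi\in\Omega_G^{\mathrm{odd}}(M)$ has compact support.

Put $R(c)=\mathrm{ch}(E)+d\phi$. The cycle is *elementary* if $\sigma$ is defined everywhere and $\phi=0$.

Two cycles are *equivalent* if, after adding elementary cycles, they are isomorphic to the ends of a cycle $c$ on $[0,1]\times M$ for which $\int_0^1R(c)$ has a compactly supported primitive. Reparametrization and concatenation show that this relation is transitive. Let $\hat K(M)$ be the set of classes, with direct sum, and put $a(\phi)=[0,0,\phi]$.

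**Lemma 3.1.** $\hat K(M)$ is a group and (1.1) is exact. For every cycle $c$ on $[0,1]\times M$,

$$[c_1]-[c_0]=a\Big(\int_0^1R(c)\Big).\tag{3.1}$$

*Proof.* Let $\psi=\int_0^1R(c)$. Subtracting $r\psi$ from the form of $c$ gives an equivalence, so $[c_0]=[c_1]+a(-\psi)$. The cycle $(0,0,r\,d\beta)$ shows that $a(d\beta)=0$.

The group $K(M)$ consists of pairs $(E,\sigma)$ without connections, modulo homotopy and elementary pairs [S, §3]. Such pairs and homotopies can be given metrics and connections by a partition of unity, with prescribed values at the ends. Hence $I$ is onto and $\ker I=\mathrm{im}\,a$. It follows that inverses exist.

By the definition and (3.1), $a(\psi)=0$ exactly when $\psi\equiv-\int_0^1\mathrm{ch}(E)$, modulo exact forms, for some homotopy $(E,\sigma)$ with elementary ends. Such homotopies represent all of $K((0,1)\times M)=K_G^{-1}(M)$, and this integral is their Chern character. ∎

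Cycles pull back along proper maps. For an open inclusion $j:U\to M$, repeat the construction with cycles on $M$ supported in compact subsets of $U$. The resulting group satisfies the sequence (1.1) of $U$. By the five lemma it restricts isomorphically to $\hat K(U)$. This defines *extension by zero*, $j_!:\hat K(U)\to\hat K(M)$.

Let $c^{\mathrm{op}}=(E^{\mathrm{op}},\sigma^{-1},-\phi)$, where $E^{\mathrm{op}}$ has the reversed grading. Then

$$[c]+[c^{\mathrm{op}}]=0.\tag{3.2}$$

To see this, identify both halves of $E\oplus E^{\mathrm{op}}$ with $E^+\oplus E^-$. The isomorphism becomes a parallel off-diagonal involution $s$. The path $se^{i\theta s}$, $0\le\theta\le\pi/2$, ends at the constant $i$. Make it parallel outside a compact set by adding $i\kappa s\,d\theta$ to the connection on the even half, with $\kappa$ a cut-off. Since $s$ is parallel and off-diagonal, the Chern form has no $d\theta$ component. Now apply (3.1).

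Let $f:M\to N$ be any map with $N$ closed. For a cycle $c$ on $M$ and a cycle $c'=(E',\phi')$ on $N$, let $c\cdot f^*c'$ be the cycle with bundle $E\otimes f^*E'$ and form

$$\phi\wedge f^*R(c')+\mathrm{ch}(E)\wedge f^*\phi'.$$

Curvatures multiply, so this product respects equivalences. Elementary factors give zero, by (3.2).

On closed manifolds the product is associative. It is commutative because the two forms differ by $\pm d(\phi\wedge\phi')$. Thus $\hat K$ is a multiplicative extension, and $\hat K_G(\mathrm{pt})=R(G)$.

## 4. The push-forward

In §§4–6 all fibres are even dimensional.

### 4.1 Eta forms

Let $E$ be an ungraded bundle on $W$. Let $\mathcal E$ be the graded bundle of smooth fibrewise spinors twisted by $E$. Let $D$ be the Dirac operator and $\mathbb B_t$ the rescaled Bismut superconnection. Supertraces are normalized by multiplying forms of degree $2k$ by $(2\pi i)^{-k}$.

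We use the following form of the local family index theorem [L1, Theorem 2.2 and §2.4]; see also [LM2, §1.3].

> **(LI)** Suppose $g$ acts trivially on the base, and write
> $$\mathrm{Str}\big[g\exp(-(\mathbb B_t+dt\,\partial_t)^2)\big]=\omega_t+dt\wedge\omega'_t.$$
> As $t\to0$, the form $\omega_t$ tends to $\int_{W^g/B}\mathrm{Td}_g\wedge\mathrm{ch}_g(E)$, and $\omega_t'$ is integrable at $0$. Both statements hold locally uniformly on the base, with derivatives.

A family of operators has *order zero* if it is bounded on every fibrewise Sobolev space and is smooth in the base with derivatives of finite order, locally uniformly.

A *taming* is a pair $(F,A)$. Here $F$ is a graded bundle on $B$, and $A$ is an odd self-adjoint equivariant family of order zero on $\mathcal E\oplus F^{\mathrm{op}}$ such that $D+A$ is invertible. We extend $D$ by zero on $F^{\mathrm{op}}$.

Fix a cut-off $\chi$ equal to $0$ below $1$ and to $1$ above $2$. On each associated family (2.1), put

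$$\mathbb A_t=\mathbb B_t\oplus\nabla^F+\sqrt t\,\chi(\sqrt t)A.$$

The square of $\mathbb A_t+dt\,\partial_t$ is $t(D+\chi A)^2$ plus terms of positive form degree. These terms have finite order and grow at most polynomially as $t\to\infty$. The heat operator is therefore a finite Volterra sum.

Powers of $D+\chi A$ define the Sobolev norms. In each Volterra term, one heat factor has time at least a fixed fraction of $t$. Hence the sum is smoothing. Since $D+A$ is invertible, it decays exponentially as $t\to\infty$, together with its base derivatives.

Write the closed form $\mathrm{Str}[g\exp(-(\mathbb A_t+dt\,\partial_t)^2)]$ as $\omega_t+dt\wedge\omega_t'$, and set $\eta_\tau=-\int_0^\infty\omega_t'\,dt$. This is natural in $\tau$. By §2 and (LI) we obtain

$$\eta\in\Omega_G^{\mathrm{odd}}(B),\qquad d\eta=\pi_*\mathrm{ch}(E)-\mathrm{ch}(F).\tag{4.1}$$

The interpretation of infinitesimal eta invariants as universal eta forms is due to Goette [G]; see also [LM2].

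### 4.2 The index class

Let $(E,\sigma,\phi)$ be a cycle on $W$. Choose a compact $K_0\subset B$ such that $\sigma$ is defined over $B\setminus K_0$, and a relatively compact open set $U\supset K_0$.

**Lemma 4.1.** Over $U$ there are tamings $(F_\pm,A_\pm)$ for $E^\pm$ that are identified, compatibly with $\sigma$, outside any prescribed neighbourhood of $K_0$. For tamings identified outside a compact subset of $U$, the class

$$\mathrm{ind}(E,\sigma)=j_![F_+\oplus F_-^{\mathrm{op}},\ \eta_+-\eta_-]\in\hat K(B)$$

is independent of all choices. Its curvature is $\pi_*\mathrm{ch}(E)$.

*Proof.* **Existence.** Let $T$ be $D^+$ plus an equivariant operator of order zero. It is Fredholm, and $G$-finite smooth sections are dense by the Peter–Weyl theorem. So near any compact subset of the base there are a finite-dimensional representation $V$ and an equivariant map $s$ from $V$ to smooth sections such that $T+s$ is onto.

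The kernel $L$ of $T+s$ is a bundle, with the projected connection. Adding the orthogonal projection onto $L$ makes $T+s$ invertible. For $T=D^+$ this gives a taming with $F^+=L$ and $F^-=V$.

To make the choices for $E^+$ and $E^-$ agree, start with any $(V_\pm,s_\pm)$. On $V_+\oplus V_-$ use the maps

$$s_+\oplus\kappa\sigma^{-1}s_-\qquad\text{and}\qquad\kappa\sigma s_+\oplus s_- ,\tag{4.2}$$

where $\kappa=0$ near $K_0$ and $\kappa=1$ outside the prescribed neighbourhood.

**Independence.** Shrinking $U$ around the support does not change the class. By comparing with a third choice of small support, we may assume that two given choices are both defined near $\overline U$.

For each sign, let $(F_0,A_0)$ and $(F_1,A_1)$ be the two tamings. Put

$$T_r=D^++(1-r)A_0^++rA_1^+:\ \mathcal E^+\oplus F_0^-\oplus F_1^-\to\mathcal E^-\oplus F_0^+\oplus F_1^+.$$

Choose $(V',s')$ making $T_r+s'$ onto for all $r$, compatibly for the two signs as in (4.2). On $F_0^+\oplus F_1^+\oplus V'$ put

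$$s_r=r\,\mathrm{id}\oplus(1-r)\,\mathrm{id}\oplus r(1-r)s'.$$

Then $T_r+s_r$ is onto for every $r\in[0,1]$, so it gives a taming over $[0,1]\times U$.

At $r=i\in\{0,1\}$, this taming is $(F_i,A_i)$ plus the identity map between two copies of a bundle. The extra summand has zero eta form, and its contribution to the cycle vanishes by (3.2). By (4.1), the curvature of the cycle over $[0,1]\times U$ is pulled back from $U$. Now apply (3.1). ∎

Define

$$\hat\pi_![E,\sigma,\phi]=\mathrm{ind}(E,\sigma)+a(\pi_*\phi).$$

**Proposition 4.2.** This is a well-defined homomorphism $\hat K(W)\to\hat K(B)$ with the following properties.

- **(P1)** $R\hat\pi_!=\pi_*R$ and $\hat\pi_!a=a\pi_*$, and $I\hat\pi_!$ is the family index.
- **(P2)** It commutes with proper base change, and with extension by zero from open subsets of $B$.
- **(P3)** Let $B$ be closed, let $f:M\to B$ be any map, and let $\pi_M:M\times_BW\to M$ be the pulled-back family. For $u\in\hat K(M)$ and $x\in\hat K(W)$,
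$$\hat\pi_{M!}(\pi_M^*u\cdot\mathrm{pr}_W^*x)=u\cdot f^*\hat\pi_!x.$$

If two choices of geometric data have Chern–Simons form $\widetilde{\mathrm{Td}}$, then

$$\hat\pi^{(1)}_!x-\hat\pi_!^{(0)}x=a\Big(\int_{W/B}\widetilde{\mathrm{Td}}\wedge R(x)\Big).\tag{4.3}$$

*Proof.* Direct sums of tamings give additivity. For an elementary cycle, use the same taming for both signs.

Let $c$ be an equivalence on $[0,1]\times W$. The construction over $[0,1]\times B$ gives a cycle with curvature $\pi_*R(c)$, whose integral over $[0,1]$ is exact. So $\hat\pi_!$ is well defined. The same argument for a path of geometric data gives (4.3).

Properties (P1) and (P2) follow from the construction. For (P3), property (P1) reduces us to the case where $x$ is an ungraded bundle and $u=[E',\sigma,0]$. A taming $(F,A)$ for $x$ gives tamings $(E'^\pm\otimes f^*F,\,1\otimes f^*A)$. Their eta forms are $\mathrm{ch}(E'^\pm)\wedge f^*\eta$, so the index cycle is the product cycle. ∎

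### 4.3 Associated bundles and Thom classes

**Lemma 4.3.** Let $\Gamma$ be a compact Lie group. Let $Q\to B$ be a $G$-equivariant principal $\Gamma$-bundle with invariant connection, with $B$ closed. For $\Gamma$-manifolds $N$, the associated bundle construction defines homomorphisms

$$c_Q:\hat K_\Gamma(N)\to\hat K_G(Q\times_\Gamma N),$$

and corresponding maps on forms. They commute with $R$, $a$, characteristic and Chern–Simons forms, fibre integrals, extension by zero and push-forwards.

*Proof.* Let $\tau=(g,P)$. The element $g$ acts on the $\Gamma$-bundle $P\times_{Z_g}(Q|_{B^g})\to B_\tau$ by a gauge transformation preserving the connection. Write $gq=q\,\gamma(q)$. The function $\gamma(q)$ is constant along horizontal curves.

Over each component of $B_\tau$, a nonempty level set $Q'=\{q:\gamma(q)=\gamma\}$ is therefore a reduction, with connection, to the centralizer of $\gamma$. So $\tau'=(\gamma,Q')$ is a test datum for $\Gamma$, unique up to conjugation. Over this component, $(Q\times_\Gamma N)_\tau=N_{\tau'}$. Define $(c_Q\omega)_\tau=\omega_{\tau'}$.

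For any $\Gamma$-family, this identifies its associated family at $\tau'$ with the associated family at $\tau$ of the induced $G$-family. The identification respects geometric data, bundles and tamings, and $g$ acts as $\gamma$. Thus all the constructions agree on cycles. ∎

Let $n$ be even and $\Gamma=\mathrm{Spin}^c(n)$. Give $S^n=\mathbb R^n\cup\{\infty\}$ invariant geometric data that are standard on the open unit disc $\mathbb D^n$. Choose a lift $\hat u_n\in\hat K_\Gamma(\mathbb D^n)$ of the Bott class. The Bott class has index $1$ [A], so the push-forward of $\hat u_n$ is $1\in\hat K_\Gamma(\mathrm{pt})=R(\Gamma)$.

Let $\nu$ be a spin$^c$ $G$-vector bundle of rank $n$, with connection, over a closed manifold. Let $Q$ be its spin$^c$ frame bundle and $p$ the projection of $S^\nu=Q\times_\Gamma S^n$. The *Thom class* $\hat u_\nu=c_Q\hat u_n$ satisfies

$$\hat p_!\hat u_\nu=1.\tag{4.4}$$

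Likewise, let $V$ be a unitary representation of $G$ and let $\hat\beta\in\hat K(V)$ lift the Bott class $\beta$. Its push-forward from $S^V$ is $1$. For $q:B\times S^V\to B$ with $B$ closed, (P3) gives

$$\hat q_!(\hat\beta\cdot y)=y\qquad(y\in\hat K(B)).\tag{4.5}$$

## 5. Excision

**Proposition 5.1 (P4).** Let $\pi_i:W_i\to B$, $i=1,2$, be families. Let $j_i:U\to W_i$ be open embeddings along which the projections, spin$^c$ structures and geometric data agree. Then $\hat\pi_{1!}j_{1!}=\hat\pi_{2!}j_{2!}$.

*Proof.* The claim is clear on $\mathrm{im}\,a$. So it suffices to treat $x=[E\oplus V^{\mathrm{op}},\sigma,0]$, where $V$ is the product bundle of a representation and $\sigma$ is defined outside a compact set $K_0\subset U$. Extend $E$ by $V$ to bundles $E_i$ on $W_i$.

**Step 1: a path of superconnections.** Choose $\alpha\in C_c^\infty(U)$ equal to $\pi/2$ near $K_0$. Put $C=U\setminus K_0$ and $\Sigma=\operatorname{supp}d\alpha\subset C$. The matrix

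$$e^{\alpha J}=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

defines a unitary isomorphism

$$\mathcal E(W_1,E_1)\oplus\mathcal E(W_2,V)\longrightarrow\mathcal E(W_1,V)\oplus\mathcal E(W_2,E_2).$$

Regard sections over the two copies of $C$ as spinors on $C$ twisted by $V\otimes\mathbb C^2$. Conjugating the Bismut superconnection of the target by $e^{\alpha J}$ gives that of the source, with the connection $d$ on $\mathbb C^2$ replaced by $d+J\,d\alpha$.

Over $[0,1]\times B$, define $\tilde{\mathbb B}_t$ on the source by using $d+rJ\,d\alpha$. This changes the Bismut superconnection by equivariant terms of order zero. Hence the construction of tamings and the large-time estimates of §4 apply to it.

**Step 2: small time.** We show that $\tilde{\mathbb B}$ satisfies (LI) on each associated family, with a limit pulled back from $B$. Consider three ordinary Bismut superconnections over $[0,1]\times B$:

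- $\mathbb B^{(1)}$, that of $(W_1,E_1)\sqcup(W_2,V)$;
- $\mathbb B^{(2)}$, that of $W_1$ twisted by $V\otimes(\mathbb C^2,d+rJ\,d\alpha)$;
- $\mathbb B^{(3)}$, that of $W_1$ twisted by $V\otimes(\mathbb C^2,d)$.

On $C$ we have $\tilde{\mathbb B}=\mathbb B^{(2)}$ and $\mathbb B^{(1)}=\mathbb B^{(3)}$. Off $\Sigma$ we have $\tilde{\mathbb B}=\mathbb B^{(1)}$ and $\mathbb B^{(2)}=\mathbb B^{(3)}$.

For a cut-off $\psi$ put

$$\Theta_\psi(\mathbb B)=\mathrm{Str}\big[g(1-dt\,\partial_t\mathbb B_t)e^{-\mathbb B_t^2}\psi\big].$$

Then $\Theta_1$ is the form in (LI). Let $\mathbb B,\mathbb B'$ be one of the four pairs just listed, with $\mathbb B'$ ordinary, taken at $t=1$. Let $\psi$ and $\varphi$ be supported where they agree, with $\varphi=1$ near $\operatorname{supp}\psi$. Duhamel's formula gives

$$e^{-v\mathbb B^2}\psi-\varphi e^{-v\mathbb B'^2}\psi=-\int_0^ve^{-(v-w)\mathbb B^2}[\mathbb B'^2,\varphi]\,e^{-w\mathbb B'^2}\psi\,dw.$$

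The commutator is a fibrewise differential operator whose support is disjoint from that of $\psi$. The heat kernel of $\mathbb B'^2$ is $O(w^\infty)$ off the diagonal, with all derivatives. The first factor has finite order, uniformly for small times, by its Volterra expansion. So the right side has smooth kernel $O(v^\infty)$.

Passing from $e^{-t\mathbb B^2}$ to $e^{-\mathbb B_t^2}$ multiplies each form degree by a power of $t$. Hence $\Theta_\psi(\mathbb B)-\Theta_\psi(\mathbb B')=O(t^\infty)$.

Take $\psi\in C_c^\infty(C)$ equal to $1$ near $\Sigma$, the same on both copies. Applying the estimate to $\psi$ and to $1-\psi$ gives

$$\Theta_1(\tilde{\mathbb B})=\Theta_1(\mathbb B^{(1)})+\Theta_1(\mathbb B^{(2)})-\Theta_1(\mathbb B^{(3)})+O(t^\infty).$$

Statement (LI) applies to each term on the right. The connection $d+rJ\,d\alpha$ has curvature $J\,dr\wedge d\alpha$, which has zero trace and zero square. So the last two limits cancel, and the first is pulled back from $B$.

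**Step 3.** Outside the compact set $\pi_1(\operatorname{supp}\alpha)$, the family $\tilde{\mathbb B}$ is identified with $(W_1,V)\sqcup(W_2,V)$. Form the index cycle of this pair as in Lemma 4.1. By that lemma, its end at $r=0$ represents $\hat\pi_{1!}j_{1!}x$. Via $e^{\alpha J}$, its end at $r=1$ represents $\hat\pi_{2!}j_{2!}x$. Its curvature is pulled back from $B$, so (3.1) finishes the proof. ∎

## 6. Functoriality and the index theorem

In this section $B$ is closed. For a section $s$ of a family, $s_!1$ denotes the K-theory Thom class of its normal bundle, extended by zero. The diagonal $\Delta$ is a section of $\mathrm{pr}_1:W\times_BW\to W$.

For a family $\pi:W\to B$, choose an embedding $e:W\to V$ in a unitary representation. Let $p:\nu\to W$ be the normal bundle of $(\pi,e):W\to B\times V$. Give it the spin$^c$ structure for which $T\pi\oplus\nu=V$, and a connection. Let $j:\nu\to B\times V$ be a tubular neighbourhood over $B$.

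**Lemma 6.1.** Suppose that for every $M\to B$ we have a homomorphism $\delta_M:K(M\times_BW)\to\hat K(M)$. Assume that these commute with extension by zero. Assume also that

$$\delta_M(I(u)\cdot f^*y)=u\cdot f^*\delta_{M'}(y)$$

whenever $f:M\to M'$ is a map over $B$, $M'$ is closed and $u\in\hat K(M)$. If $\delta_W(\Delta_!1)=0$, then $\delta_B=0$.

*Proof.* Let $x\in K(W)$ and $y=\mathrm{pr}_1^*x\cdot\Delta_!1$. Then $\delta_W(y)=0$, and hence $\delta_\nu(I(\hat u_\nu)\cdot p^*y)=0$.

Let $z\in K(V\times W)$ be the extension by zero of $I(\hat u_\nu)\cdot p^*y$. Then $\delta_{B\times V}(z)=0$.

The class $z$ is the image of $x$ under the Thom maps of the embeddings

$$W\xrightarrow{\Delta}W\times_BW\xrightarrow{e\times1}V\times W.$$

Their composite is the graph of $e$, which is isotopic to the zero section. Two Thom classes differ by a unit. So $z=\beta\cdot\ell x$ for a unit $\ell\in K(W)$ independent of $x$.

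Thus $0=\hat\beta\cdot\delta_B(\ell x)$, and (4.5) gives $\delta_B(\ell x)=0$. Since $x$ is arbitrary, $\delta_B=0$. ∎

**Theorem 6.2.** Formula (1.2) holds for $x\in\hat K(W)$ and even-dimensional fibres.

*Proof.* By (4.3), we may give $\pi\rho$ the composite data: the orthogonal sum metric, the composite horizontal lift and the tensor product connection. Compute $\widetilde{\mathrm{Td}}$ along the affine path of connections. It is then local in the data of $\pi$ and $\rho$.

Let $\delta_M$ be the left side of (1.2) minus the right side, for the tower pulled back to $M$. By (P1) and the formula for $d\widetilde{\mathrm{Td}}$,

$$R\delta_M=0,\qquad\delta_M(a(\phi))=a\Big(\int d(\widetilde{\mathrm{Td}}\wedge\phi)\Big)=0.$$

So $\delta_M$ factors through K-theory. By (P2) and (P3) it has the two properties assumed in Lemma 6.1. It remains to prove that $\delta_B(s_!1)=0$ for every tower over a closed base with a section $s:B\to W$. We then apply this to the tower pulled back to $W$.

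First, $\delta_B$ does not depend on the geometric data. Two choices occur as restrictions of one tower over $S^1\times B$. Since $R\delta=0$, formula (3.1) shows that they give the same value.

Let $N_1=(\rho s)^*T\pi$ and $N_2=s^*T\rho$, of ranks $m$ and $n$. Identify $N_1$ with a fibrewise tubular neighbourhood of $\rho s(B)$ in $Y$. Trivialize $\rho$ along the rays of $N_1$ by horizontal lifting. Then take a fibrewise tubular neighbourhood of $s$. This identifies a neighbourhood of $s(B)$ with $N_1\times_BN_2$, with $\rho$ the first projection. By homotopy invariance, the spin$^c$ structures there are pulled back from the zero section.

Put $\Gamma=\mathrm{Spin}^c(m)\times\mathrm{Spin}^c(n)$. Let $Q$ be the frame bundle of $(N_1,N_2)$, with an invariant connection. The same neighbourhoods occur in the model tower

$$Q\times_\Gamma(S^m\times S^n)\to Q\times_\Gamma S^m\to B.$$

Choose the data of the original tower to agree with those of the model on $Q\times_\Gamma(\mathbb D^m\times\mathbb D^n)$ and on $Q\times_\Gamma\mathbb D^m$. Lift $s_!1$ to $c_Q\hat u$, where $\hat u\in\hat K_\Gamma(\mathbb D^m\times\mathbb D^n)$ lifts the product of the Bott classes.

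Each term of $\delta_B(c_Q\hat u)$ is now the same for both towers:

- For $\widehat{(\pi\rho)}_!$, use excision over $B$.
- For $\hat\pi_!\hat\rho_!$, use (P2) and excision over $Q\times_\Gamma\mathbb D^m$, followed by excision over $B$.
- For the Chern–Simons term, use locality.

By Lemma 4.3, the value for the model is $c_Q$ applied to the value for the $\Gamma$-tower $S^m\times S^n\to S^m\to\mathrm{pt}$. That value lies in $\hat K_\Gamma(\mathrm{pt})=R(\Gamma)$. It equals $1-1=0$, because each Bott class has index one. ∎

We now define the topological push-forward. For $x\in\hat K(W)$ put $z=\hat u_\nu\cdot p^*x$. By Bott periodicity and (1.1), we can write

$$j_!z=\hat\beta\cdot y+a(\phi)\quad\text{in }\hat K(B\times V),\qquad y\in\hat K(B).$$

The vertical tangent bundle of $\nu\to B$ has two metrics with connection, coming from $p^*(T\pi\oplus\nu)$ and from $V$. Let $\widetilde{\mathrm{Td}}_j$ be the Chern–Simons form from the first to the second. Define

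$$\hat\pi_!^{\mathrm{top}}x=y+a\Big(\int_V\mathrm{Td}(V)\wedge\phi-\int_{\nu/B}\widetilde{\mathrm{Td}}_j\wedge R(z)\Big).\tag{6.1}$$

**Theorem 6.3.** We have $\hat\pi_!=\hat\pi_!^{\mathrm{top}}$. In particular, (6.1) is independent of all choices.

*Proof.* Give $S^V$ data that are standard on a large ball. The ball should contain all supports and the image of the unit disc bundle of $\nu$. Give $\pi p:S^\nu\to B$ data that agree on that disc bundle with those pulled back by $j$.

By (4.4) and (P3), $\hat p_!z=x$. Theorem 6.2 therefore gives

$$\widehat{(\pi p)}_!z=\hat\pi_!x+a\Big(\int_{\nu/B}\widetilde{\mathrm{Td}}_j\wedge R(z)\Big).$$

By excision, (4.5) and (P1), the left side is $\hat q_!j_!z=y+a(\int_V\mathrm{Td}(V)\wedge\phi)$. ∎

**Corollary 6.4.** Any system of push-forwards for families with even-dimensional fibres that satisfies (P1)–(P4) and (4.4) agrees with $\hat\pi_!$ over closed bases.

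*Proof.* The difference $\delta$ has zero curvature, factors through K-theory and has the properties assumed in Lemma 6.1. As in Theorem 6.2, it is independent of the geometric data. Excision reduces $\delta(s_!1)$ to the Thom class on a sphere bundle. There it vanishes by (4.4). ∎

## 7. Odd degrees

From now on manifolds are closed. Let $T^n=\mathbb R^n/\mathbb Z^n$, with trivial action, and put $v_n=dt_1\wedge\dots\wedge dt_n$. Give each circle its bounding spin structure.

Let $\hat K^{-n}(M)\subset\hat K(T^n\times M)$ consist of the classes that vanish on each $\{t_i=0\}$ and have curvature $v_n\wedge\omega$ with $\omega\in\Omega_G(M)$. The structure maps are $x\mapsto\omega$, $\phi\mapsto(-1)^na(v_n\wedge\phi)$, and $I$.

**Lemma 7.1.** The groups $\hat K^{-n}$ satisfy (1.1). The same holds starting from any degree-zero extension in Theorem C.

*Proof.* Let $e_i$ set $t_i=0$, and put $\Pi=\prod_i(1-e_i^*)$. This is a projection. Its image on K-theory is $K_G^{*-n}(M)$. On translation-invariant forms it extracts the $v_n$ component. Averaging over $T^n$ changes a closed form by an exact form.

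A class in $K_G^{-n}(M)$ thus has a lift with invariant curvature. Applying $\Pi$ gives a lift in $\hat K^{-n}(M)$.

Suppose $a(\psi)\in\hat K^{-n}(M)$. Then $d\psi$ is invariant, so $\psi$ differs from its average $\bar\psi$ by an exact form. Hence $a(\psi)=a(\Pi\bar\psi)$, which has the required shape.

Finally, if $v_n\wedge\phi$ represents $\mathrm{ch}(\xi)$, it also represents $\mathrm{ch}(\Pi\xi)$. This identifies the kernel of $a$. ∎

By the five lemma, push-forward along the last two circles is an isomorphism $\hat K^{-n-2}(M)\to\hat K^{-n}(M)$. We use it to identify these groups.

Swapping those two circles reverses the spinor grading. By (3.2) this negates the push-forward, so the swap acts by $-1$. Therefore every permutation of the circles acts by its sign.

Define the product $\hat K^{-n}\otimes\hat K^{-m}\to\hat K^{-n-m}$ as $(-1)^{nm}$ times the product on $T^n\times T^m\times M$.

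For fibre dimension $d$, choose $k\equiv d\pmod2$. Define $\hat\pi_!:\hat K^{-n-k}(W)\to\hat K^{-n}(B)$ as $(-1)^{nk}$ times the push-forward along

$$T^n\times T^k\times W\to T^n\times B,$$

whose fibres are even dimensional. Define $\hat\pi_!^{\mathrm{top}}$ in the same way.

These signs make the operations cover the wedge product and $\pi_*$. Compatibility with periodicity, graded commutativity, base change, the projection formula and (1.2) follow from the even statements and the rule for permutations. Flat torus factors do not change $\mathrm{Td}$ or $\widetilde{\mathrm{Td}}$, and the reordering signs are the same as for forms.

This proves Theorem B, and Theorem A except for the comparison in §9.

**Proposition 7.2.** Let $E$ be a bundle on $W$. Let $A$ be a perturbation operator in the sense of [L3], so that $D+A$ is invertible. Let $\eta(\pi,E,A)$ be the element of $\Omega_G(B)$ given by Liu's eta forms of the associated families. Then, for either parity of the fibres,

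$$\hat\pi_![E]=a(\eta(\pi,E,A)).$$

*Proof.* For even fibres this is Lemma 4.1 with $F=0$.

For odd fibres, represent $[E]$ by $([L]-1)\times[E]\in\hat K^{-2}(W)$. Here $L\to T^2$ has Chern form $v_2$ and trivial holonomy on the coordinate circles. We must push forward along $T^1\times T^1\times W\to T^1\times B$.

For $L$ and for the trivial line, the family is the product of a circle family with the given one. It is tamed by $1\hat\otimes A$, because the square of the perturbed operator is the sum of the two squares.

The form $\omega_t+dt\wedge\omega'_t$ of this product is, up to a universal sign, the product of the normalized odd Chern forms of the factors. The integral of the first factor over the base circle is its spectral flow. This is $\pm1$ for $L$ and $0$ for the trivial line.

By the proof of Lemma 7.1, a class $a(\psi)\in\hat K^{-1}(B)$ is determined by $\int_{T^1}\psi$. So $\hat\pi_![E]=\pm a(\eta)$ with a universal sign. Applying $R$ shows that the sign is $+$. ∎

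This has two consequences.

First, let $A$ and $A'$ be perturbation operators for $\rho$ and $\pi\rho$. By (1.2) there is a single class $\xi\in K_G^*(B)$ such that, modulo exact forms,

$$\eta(\pi\rho,E,A')=\pi_*\eta(\rho,E,A)+\int_{W/B}\widetilde{\mathrm{Td}}\wedge\mathrm{ch}(E)+\mathrm{ch}(\xi).$$

This holds for any action on $B$, for all $g$ at once, and to all orders on $\mathfrak z_g$. Unlike [L3], we do not identify $\xi$ as a spectral flow.

Second, let $B$ be a point, let $\dim W$ be odd, and let $A$ be the projection onto $\ker D$. The value of $\eta_g$ at $0\in\mathfrak z_g$ is the reduced equivariant eta invariant [L3, §2.7]. So the topological push-forward computes these invariants for all $g$, modulo one virtual character. For finite $G$ this is the formula conjectured by Ortiz [O], with the topological push-forward formed in the present model.

## 8. Uniqueness

Fix a setting of Theorem C, and write $H$ for the cohomology of its complex of forms.

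Every extension satisfies the homotopy formula: for $F:[0,1]\times M\to N$,

$$F_1^*x-F_0^*x=a\Big(\int_0^1F^*R(x)\Big).\tag{8.1}$$

Indeed, running $F$ forth and back gives a smooth map $h:S^1\times M\to N$ homotopic to $F_0\circ\mathrm{pr}$. So $h^*x=\mathrm{pr}^*F_0^*x+a(\phi)$ for some $\phi$. Restrict to the two ends of a half circle and apply Stokes' formula to $\phi$.

Call a map $f:M\to X$ in our category *admissible* if $f^*H^{\mathrm{odd}}(X)=0$.

**Lemma 8.1.**

(a) Any finite set of classes in $K(M)$ is pulled back along one admissible map.

(b) Let $f_i:M\to X_i$ and $\xi_i\in K(X_i)$, $i=0,1$, satisfy $f_0^*\xi_0=f_1^*\xi_1$. Then there are maps $h_i:X_i\to X$ in the category and $\xi\in K(X)$ with $h_i^*\xi=\xi_i$ and $h_0f_0\simeq h_1f_1$.

*Proof.* **Setting 1.** Each class has the form $[E]-[V]$, with $V$ a representation, and $E$ embeds in the product bundle of a representation [S]. So the given classes are pulled back from a product $\mathrm{Gr}$ of Grassmannians of representations.

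Each $\mathrm{Gr}^g$ is a disjoint union of products of complex Grassmannians. Its ordinary cohomology is even, and therefore so is its $Z_g$-equivariant cohomology. This proves (a).

For (b), stabilize so that $\xi_i=[E_i]-[V]$ and $f_0^*E_0\cong f_1^*E_1$. Embed $E_i$ in a representation $V_i$. Let $h_i$ be the classifying maps to the Grassmannian of $V_0\oplus V_1$. Rotating through the graphs of the isomorphism gives $h_0f_0\simeq h_1f_1$.

**Setting 2.** Grassmannians may have infinite stabilizers. We replace $\mathrm{Gr}$ by $\mathrm{Gr}\times Y$, with $Y$ obtained as follows.

Let $O$ be an open subset of a representation on which all stabilizers are finite, and let $C\subset O$ be compact. Choose a proper invariant function $h:O\to[0,\infty)$ and a regular value $c>\max_Ch$. Then

$$Y=\{(o,t):h(o)+t^2=c\}$$

is a closed manifold with finite stabilizers. A neighbourhood of $C$ maps to $Y$ by $o\mapsto(o,\sqrt{c-h(o)})$.

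For (b), choose embeddings $e_i$ of $X_i$ in representations $U_i$. Let $O\subset U_0\oplus U_1$ be the set of points with finite stabilizer. It contains both $X_i$ and the homotopy $((1-r)e_0f_0,\,re_1f_1)$. Take $C$ to contain these, and combine the resulting maps to $Y$ with the maps to $\mathrm{Gr}$ above.

For (a), embed $M$ in a representation $U$ and put $k=\dim M+2$. Let $O\subset U^k$ consist of the tuples having at least one entry with finite stabilizer. Map $M$ into the first factor.

Only finitely many conjugacy classes $(g)$ have $M^g\ne\emptyset$. For such $g$, the points of $U^g$ with infinite stabilizer form a proper real algebraic subset $\Sigma_g$. The set $\Sigma_g^k$ has codimension at least $k$. Hence $O^g=(U^g)^k\setminus\Sigma_g^k$ is $(k-2)$-connected.

It follows that $\mathrm{Gr}^g\times O^g$ has no odd real homology in degrees at most $\dim M$, whether ordinary or $Z_g$-equivariant. Both homologies of $M^g$ are finite dimensional and vanish above $\dim M$, because the stabilizers are finite.

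So the odd homology of every $M^g$ already maps to zero in $\mathrm{Gr}^g\times C^g$, for one sufficiently large compact $C\subset O$. The resulting map $M\to\mathrm{Gr}\times Y$ is admissible for each of the three complexes. ∎

**Proof of Theorem C.** Let $\hat K$ and $\hat K'$ be two degree-zero extensions. By Lemma 8.1(a), each $x\in\hat K(M)$ has a presentation

$$x=f^*\hat\xi+a(\phi),\qquad f:M\to X\text{ admissible}.$$

By (1.1), there is $\hat\xi'\in\hat K'(X)$ with the same $R$ and $I$ as $\hat\xi$. Put

$$\Phi(x)=f^*\hat\xi'+a'(\phi).$$

We check that this is well defined.

- Two choices of $\hat\xi'$ differ by $a'(\psi)$ with $\psi$ closed and odd. Then $f^*\psi$ is exact.
- The choice of $\phi$ does not matter, since $\ker a=\ker a'$.
- If $\hat\xi=h^*\hat\zeta+a(\psi)$, we may take $\hat\xi'=h^*\hat\zeta'+a'(\psi)$. So the presentation through $hf$ gives the same value.
- Replacing $f$ by a homotopic map does not change the value, by (8.1) in both theories.

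By Lemma 8.1(b), these moves connect any two presentations.

The map $\Phi$ is natural, because precomposition preserves admissibility. It commutes with $R,I,a$. Presenting two classes with the same $f$ shows that $\Phi$ is additive, and that it is multiplicative if both extensions are. It is bijective by the five lemma.

Any natural homomorphism commuting with $R,I,a$ sends $\hat\xi$ to a possible choice of $\hat\xi'$. It therefore equals $\Phi$.

A *circle integration* is a natural homomorphism $\int:\hat K^0(S^1\times M)\to\hat K^1(M)$. It is required to be compatible, through $R,I,a$, with the usual integrations, and to vanish on classes pulled back from $M$.

By Lemma 7.1 and the five lemma, $\int$ identifies the subgroup $\hat K^{-1}(M)$ with $\hat K^1(M)$. Since $\Phi$ preserves this subgroup, it determines a unique isomorphism in degree one.

The group $\hat K^0(S^1\times M)$ is generated by this subgroup, the classes pulled back from $M$, and $\mathrm{im}\,a$. The isomorphisms commute with $\int$ on each of the three. ∎

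Liu's model has a circle integration, namely push-forward with the bounding spin structure. The Dirac operator of that circle is invertible with symmetric spectrum, so the push-forward of $1$ is zero. The projection formula then gives the required vanishing. Theorem C thus answers the question in [L3, §3.3].

In particular, for finite $G$ the degree-zero theories of [BS2], [L3] and [O], with real forms, are canonically isomorphic.

## 9. Comparison with the finite-stabilizer theories

Assume that the stabilizers are finite, and use real forms. Evaluation at $0\in\mathfrak z_g$ is a surjective chain map $\phi\mapsto\phi(0)$ from $\Omega_G$ to Liu's complex.

Regard a bundle as a family with zero-dimensional fibres, and send

$$[E,\phi]\longmapsto[E,-\phi(0)]$$

to Liu's group. This respects $R,I,a$, and it is well defined by (8.1) in Liu's theory. By (1.1) it is onto, and it is bijective when $G$ is finite.

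For even fibres, let $\mathcal F_E$ be the family twisted by $E$. Use Liu's differential K-orientation with zero correction form; a general correction form $\sigma_Y$ only adds $-a(\int\sigma_Y\wedge R(x))$. His push-forward of $[E,-\phi(0)]$ is then $[\mathcal F_E,-(\pi_*\phi)(0)]$.

The taming constructed in Lemma 4.1 is a perturbation operator for $\mathcal F_E+F^{\mathrm{op}}$. Liu's defining relation gives $[\mathcal F_E,0]=[F,-\eta(0)]$. So the two push-forwards agree.

In degree $-n$, compose this map on $T^n\times M$ with Liu's push-forward along $T^n$. Normalize the sign so that the composite covers evaluation on forms. His functoriality theorem [L3, §3.2] shows that this is compatible with periodicity and with the push-forwards of §7. Surjectivity, and bijectivity for finite $G$, again follow from (1.1). This completes the proof of Theorem A. ∎

Finally, for finite stabilizers the inclusion of basic forms in $\Omega_G$ is a quasi-isomorphism, by Cartan's theorem. So the classes in $\hat K^0_G$ with basic curvature form a differential extension with basic forms. By Theorem C it is canonically the orbifold theory of [BS2].

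## References

- [A] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. 19 (1968).
- [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 2004.
- [B1] U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995); *On the gluing problem for the η-invariant*, J. Differential Geom. 41 (1995).
- [B2] U. Bunke, *Index theory, eta forms, and Deligne cohomology*, Mem. Amer. Math. Soc. 198 (2009).
- [BS1] U. Bunke, T. Schick, *Uniqueness of smooth extensions of generalized cohomology theories*, J. Topol. 3 (2010).
- [BS2] U. Bunke, T. Schick, *Differential orbifold K-theory*, J. Noncommut. Geom. 7 (2013).
- [FH] D. Freed, M. Hopkins, *Chern–Weil forms and abstract homotopy theory*, Bull. Amer. Math. Soc. 50 (2013).
- [FHT] D. Freed, M. Hopkins, C. Teleman, *Twisted equivariant K-theory with complex coefficients*, J. Topol. 1 (2008).
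- [FL] D. Freed, J. Lott, *An index theorem in differential K-theory*, Geom. Topol. 14 (2010).
- [G] S. Goette, *Equivariant η-invariants and η-forms*, J. Reine Angew. Math. 526 (2000).
- [H] N. Higson, *On the K-theory proof of the index theorem*, Contemp. Math. 148 (1993).
- [Ho] M.-H. Ho, *An extended variational formula for the Bismut–Cheeger eta form and its applications*, arXiv:2209.00502.
- [L1] B. Liu, *Functoriality of equivariant eta forms*, J. Noncommut. Geom. 11 (2017).
- [L2] B. Liu, *Real embedding and equivariant eta forms*, Math. Z. 292 (2019).
- [L3] B. Liu, *Equivariant eta forms and equivariant differential K-theory*, arXiv:1610.02311. Section numbers refer to the arXiv version.
- [LM1] B. Liu, X. Ma, *Differential K-theory and localization formula for η-invariants*, Invent. Math. 222 (2020).
- [LM2] B. Liu, X. Ma, *Comparison of two equivariant η-forms*, arXiv:1808.04044.
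- [LM3] B. Liu, X. Ma, *Localization formula for Bismut–Cheeger η-forms*, arXiv:2611.39671.
- [LM4] B. Liu, X. Ma, *λ-ring structure in differential K-theory*, arXiv:2602.03450.
- [O] M. L. Ortiz, *Differential equivariant K-theory*, arXiv:0905.0476.
- [S] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968).
- [SV] R. Szabo, A. Valentino, *Ramond–Ramond fields, fractional branes and orbifold differential K-theory*, Comm. Math. Phys. 294 (2010).
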